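# Slow mixing of the Weil–Petersson flow from a local conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burns, Masur, Matheus and Wilkinson proved that the Weil–Petersson geodesic flow on $\mathcal M_{g,n}$, $3g-3+n>1$, has polynomial mixing exponent at most 10. We give a short proof that uses no asymptotic expansion of the Weil–Petersson metric or of its connection. The energy density of a quadratic differential is locally conserved under parallel transport. Energy can therefore enter a thin collar only through its two ends, where the differential is very small.

## 1. Introduction

Let $\mathrm{WP}_t$ be the Weil–Petersson (WP) geodesic flow on the unit cotangent bundle of $\mathcal M_{g,n}$. It is defined for all time almost everywhere [W3], and it is mixing [BMW]. Integrals over the bundle use the Liouville probability measure. We put $\|b\|_{C^1}=\sup|b|+\sup|db|$, using the Sasaki metric induced by the WP metric.

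**Theorem** (Burns–Masur–Matheus–Wilkinson [BMMW1]). *Let $m=3g-3+n>1$. Suppose that $K,\gamma>0$ and*

$$\Big|\int a\cdot b\circ \mathrm{WP}_t-\int a\int b\Big|\le K\,t^{-\gamma}\|a\|_{C^1}\|b\|_{C^1}$$

*for all $C^1$ functions $a,b$ and all $t\ge1$. Then $\gamma\le10$.*

For $m=1$, the flow mixes exponentially [BMMW2].

**The known proof.** The only earlier proof I know is that of [BMMW1], also presented in [M]. It imports three results of Wolpert [W4, W5] about the boundary of augmented Teichmüller space:

- the asymptotic form of the metric;
- the frames given by relative length bases;
- the expansion of $\nabla\operatorname{grad}\ell^{1/2}$ with remainder $O(\ell^{3/2})$, where $\ell$ is the length of a short geodesic.

The last result carries the main difficulty, and rests on Wolpert's analysis of the Hessian of geodesic length. Its singular leading term cancels in a Clairaut-type computation from [BMW]. This leaves two coupled differential inequalities to integrate.

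**What is new.** The proof below uses none of these results. It needs no boundary strata, no second derivatives of length functions on Teichmüller space, and no cancellation of singular terms. It works with one function,

$$F(q)=\ell^2+\int\psi\,|q|^2\,dA,$$

where $\psi$ is a cutoff supported in the collar of the short geodesic. An integration by parts and a Fourier series bound the derivatives of $F$. This gives both the trapping of orbits and the $C^1$ norm of the test function. The geometric inputs are the three classical facts in §2. The short curve may be separating, so genus zero is covered too.

The overall strategy is that of [BMMW1]: a set of measure about $\varepsilon^8$ stays in the thin part for a time about $1/\varepsilon$. Our time is shorter by a factor $\log^2(1/\varepsilon)$, which does not affect the theorem.

## 2. Notation and classical facts

Let $X$ be a point of Teichmüller space $\mathcal T$, with hyperbolic metric $\rho|dz|^2$ and area form $dA$. The cotangent space at $X$ is the space $Q(X)\cong\mathbb C^m$ of integrable holomorphic quadratic differentials. For quadratic differentials $q=\phi\,dz^2$ and $p=\eta\,dz^2$, put

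$$\langle q,p\rangle=\phi\bar\eta/\rho^2,\qquad |q|=|\phi|/\rho,\qquad \|q\|^2=\int_X|q|^2\,dA .$$

The first two are functions on $X$, and the third defines the WP norm. The tangent vector dual to $p\in Q(X)$ is the harmonic Beltrami differential $\nu=\bar\eta/\rho$.

To *move in direction $p$* means to follow the path $X_t$, where $f_t:X\to X_t$ has Beltrami coefficient $t\nu$. A dot denotes the derivative at $t=0$ after pulling back by $f_t$.

**(A) Ahlfors' first variation** [A] (see also [TZ] for punctured surfaces). The hyperbolic metric of $X_t$ pulls back to $\rho_t|dz+t\nu\,d\bar z|^2$ with $\dot\rho=0$. The WP Christoffel symbols vanish at the origin of the Bers coordinates, which parametrize a neighbourhood of $X$ by small harmonic Beltrami coefficients.

In particular, the area form is stationary, and the length element changes at relative rate at most $|\nu|=|p|$. Geodesics are critical for length. So the length $L$ of a closed geodesic or based geodesic loop $\beta$ satisfies

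$$|\dot L|\le L\,\sup_\beta|p|. \tag{1}$$

**(B) The collar lemma** [B, Chapter 4]. Simple closed geodesics of length at most 1 are pairwise disjoint, so there are at most $m$ of them. If $\alpha$ is one, of length $\ell$, put

$$w=\ell\cosh\operatorname{dist}(\,\cdot\,,\alpha).$$

Then $\{w\le2\}$ is an embedded cylinder. It has a coordinate $z=x+iy\in\mathbb C/\mathbb Z$ in which the metric is $w^2|dz|^2$ and $w=\ell/\cos(\ell y)$.

These formulas show that $1/w$ is a 1-Lipschitz function of $y$. They also show that the hyperbolic gradient and Hessian of $w$ are $O(w)$ on the cylinder.

**(C) Wolpert's volume formula** [W1]. In Fenchel–Nielsen coordinates, the WP volume form is a constant multiple of $\prod_{i=1}^m d\ell_i\,d\tau_i$.

## 3. Energy is locally conserved

For a function $u$ on $X$, let $Hu=\rho\,(u_z/\rho)_z\,dz^2$. This is the $(2,0)$ part of its hyperbolic Hessian.

**Lemma 1.** *Let $p,q\in Q(X)$ have norm 1. Move in direction $p$ and parallel transport $q$ to $q_t\in Q(X_t)$. Then, for every real $\psi\in C_c^\infty(X)$,*

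$$\left|\frac d{dt}\Big|_{t=0}\int_{X_t}(\psi\circ f_t^{-1})\,|q_t|^2\,dA\right|\le4\sup_X\big(|H\psi|\,|q|\big).$$

*Proof.* Write $f_t^*q_t=\phi_t(dz+t\nu\,d\bar z)^2$ and $\dot q=\dot\phi\,dz^2$. Let $u$ be the bounded solution of

$$(\Delta-2)u=4\langle q,p\rangle,\qquad \Delta=4\rho^{-1}\partial_z\partial_{\bar z}.$$

The operator $(2-\Delta)^{-1}$ has a positive symmetric kernel and sends $1$ to $\frac12$. Hence $\int|u|\,dA\le2\int|q||p|\,dA\le2$. We use the exact formula

$$\dot q=Hu. \tag{2}$$

This is the cotangent form of a variational formula in [W2], and we verify it below.

Since $\phi$ is holomorphic, two integrations by parts give

$$\int\psi\,\langle Hu,q\rangle\,dA=\int\psi\,(u_z/\rho)_z\,\bar\phi\;dx\,dy=\int u\,\langle H\psi,q\rangle\,dA. \tag{3}$$

By (A), the derivative in the lemma is $2\operatorname{Re}\int\psi\langle\dot q,q\rangle\,dA$. The lemma follows from (2), (3) and $\int|u|\,dA\le2$.

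*Verification of (2).* By (A), to first order we may take $q_t$ to be the differential of a linear function $h$ of the Bers coordinates. Regard $h$ as a holomorphic function of an arbitrary small Beltrami coefficient on $X$. By change of variables, its derivative at $t\nu$ is $\mu\mapsto\int\phi_t\mu\,dx\,dy$. Thus $t\mapsto\phi_t$ is differentiable in $L^1$. For harmonic $\mu$, the integral is independent of $t$, because $h$ is linear. So $\dot q$ is integrable and orthogonal to $Q(X)$.

The same is true of $Hu$, by (3) with $\psi=1$ and any element of $Q(X)$ in place of $q$. Cusps give no boundary terms: elements of $Q(X)$ are bounded, and so are $\nabla u$ and $\nabla^2u$, by interior elliptic estimates on the universal cover.

Holomorphy of $q_t$ means $(\phi_t)_{\bar z}=t\,(\nu(\phi_t)_z+2\nu_z\phi_t)$. Using $(\rho\nu)_z=0$, we get

$$\dot\phi_{\bar z}=\nu\phi_z+2\nu_z\phi=\rho\,\partial_z\langle q,p\rangle .$$

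The curvature equation $(\log\rho)_{z\bar z}=\rho/2$ gives

$$\partial_{\bar z}\big(\rho\,(u_z/\rho)_z\big)=\tfrac14\rho\,\partial_z(\Delta u-2u)=\rho\,\partial_z\langle q,p\rangle .$$

Hence $\dot q-Hu$ lies in $Q(X)$. It is also orthogonal to $Q(X)$, so it is zero. ∎

## 4. The energy in a collar

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,\frac12]$ and to 0 on $[1,\infty)$. Let $\varepsilon>0$ be small and put $\Lambda=\log(1/\varepsilon)$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $g$, $n$ and $\chi$.

Fix an essential, non-peripheral simple closed curve $\alpha$. Over the part of $\mathcal T$ where its length $\ell$ is less than 1, define

$$\psi=\chi(\Lambda w),\qquad E(q)=\int_X\psi\,|q|^2\,dA,\qquad F(q)=\ell^2+E(q).$$

These depend smoothly on $(X,q)$. The cutoff $\psi$ is supported in $A=\{w\le1/\Lambda\}$. On each fibre, $\sqrt E$ is a seminorm bounded by $\|\cdot\|$.

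In the coordinate of (B), put $\omega=dz^2$, so that $|\omega|=w^{-2}$. Expand

$$q=\phi\,\omega,\qquad \phi=\sum_{k\in\mathbb Z}c_k(q)\,e^{2\pi ikz}.$$

The next lemma is the standard decay of the nonconstant modes (compare [RTZ, §2.1]).

**Lemma 2.** *If $\ell\le\varepsilon^2$ and $q\in Q(X)$ has norm 1, then on $A$*

$$|q-c_0(q)\,\omega|\lesssim\varepsilon^5, \tag{4}$$

$$w^2|q|\lesssim\varepsilon^3\sqrt{E(q)}+\varepsilon^5. \tag{5}$$

*Proof.* Let $y=\pm Y$ be the two circles where $w=1$. A flat open disc of radius $\frac12$ centred on either circle embeds in $\{w\le2\}$. Since $\int|\phi|^2w^{-2}\,dx\,dy\le1$, the mean value inequality gives $|\phi|\lesssim1$ on both circles. Therefore $|c_k|\lesssim e^{-2\pi|k|Y}$.

On $A$ we have $Y-|y|\ge1/w-1\ge1$. Summing over $k\ne0$ gives (4):

$$|q-c_0\omega|\lesssim w^{-2}e^{-2\pi/w}\lesssim e^{-5/w}\le\varepsilon^5 .$$

On $\{|y|\le1/\ell\}$ we have $w\le2\ell$ and $\psi=1$, so

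$$E(\omega)=\int\psi\,w^{-2}\,dx\,dy\ge\frac1{2\ell^3}\ge\frac1{2\varepsilon^6}.$$

By (4) and the triangle inequality, $|c_0|\sqrt{E(\omega)}\le\sqrt{E(q)}+O(\varepsilon^5)$. By (4) again, $w^2|q|\le|c_0|+O(\varepsilon^5)$ on $A$. Together these give (5). ∎

**Lemma 3.** *At every unit covector $q$ with $F(q)\le\varepsilon^4$,*

$$|dF|\lesssim\varepsilon^2\qquad\text{and}\qquad\left|\frac d{dt}\Big|_{t=0}F(\mathrm{WP}_t\,q)\right|\le C_0\Lambda^2\varepsilon^5,$$

*where $C_0$ depends only on $g$, $n$ and $\chi$.*

*Proof.* For a unit $p\in Q(X)$, let $D_p$ denote the derivative when $X$ moves in direction $p$ and $q$ is parallel transported. The derivative along the flow is $D_q$. We have $\ell\le\varepsilon^2$, $E(q)\le\varepsilon^4$ and $E(p)\le1$, so (5) gives

$$w^2|q|\lesssim\varepsilon^5\quad\text{and}\quad w^2|p|\lesssim\varepsilon^3\qquad\text{on }A. \tag{6}$$

*The length.* Since $w=\ell$ on $\alpha$, (1) gives $|D_p(\ell^2)|\le2\sup_\alpha w^2|p|$. Thus

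$$|D_p(\ell^2)|\lesssim\varepsilon^3,\qquad|D_q(\ell^2)|\lesssim\varepsilon^5. \tag{7}$$

*The cutoff.* Both $H\psi$ and $\dot\psi$ vanish outside the two ends $N=\{\frac12\le\Lambda w\le1\}$ of $A$. We claim that

$$|H\psi|\lesssim1,\qquad|\dot\psi|\lesssim\Lambda .$$

The first bound holds because the gradient and Hessian of $\Lambda w$ are $O(1)$ on $N$.

For the second, fix $\xi\in N$. The geodesic loop at $\xi$ that goes once around the cylinder has length $L\le w(\xi)\le1$. It stays in $A$ by convexity, and $w\ge w(\xi)/e$ along it because $|\nabla\log w|\le1$. So (1) and (6) give $|\dot L|\lesssim\Lambda^2\varepsilon^3\lesssim1$. The displacement formula for a hyperbolic translation reads

$$w(\xi)=\frac{\ell}{\sinh(\ell/2)}\,\sinh(L/2).$$

The right side is a smooth function of $(\ell^2,L)\in[0,1]^2$. With (7), this gives $|\dot w(\xi)|\lesssim1$, and the claim follows.

*The energy.* By (6), $|q|\lesssim\Lambda^2\varepsilon^5$ on $N$. Lemma 1 and the product rule give

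$$|D_pE|\le4\sup_N\big(|H\psi||q|\big)+\int_N|\dot\psi|\,|q|^2\,dA\lesssim\Lambda^2\varepsilon^5. \tag{8}$$

Now (7) and (8) give $|D_qF|\lesssim\Lambda^2\varepsilon^5$ and $|D_pF|\lesssim\varepsilon^3$. Finally, by Cauchy–Schwarz, the derivative of $F$ in a unit direction tangent to the fibre is at most $2\sqrt{E(q)}\le2\varepsilon^2$ in absolute value. ∎

## 5. Proof of the theorem

Write $F_\alpha$ for the function $F$ attached to $\alpha$. On the unit cotangent bundle of $\mathcal T$, set

$$b=\sum_\alpha\chi\big(2F_\alpha/\varepsilon^4\big).$$

The sum is over all simple closed geodesics, and each term is extended by zero where $\ell_\alpha\ge1$. By (B), at most $m$ terms are nonzero near any point. So $b$ is smooth. It is invariant under the mapping class group, so it descends to the bundle over $\mathcal M_{g,n}$. Lemma 3 gives

$$\|b\|_{C^1}\lesssim\varepsilon^{-2}. \tag{9}$$

**The integral of $b$.** We have $b(q)\ge1$ whenever some $\alpha$ satisfies $\ell_\alpha\le\varepsilon^2/4$ and $\sqrt{E_\alpha(q)}\le\varepsilon^2/4$.

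By (C), the Fenchel–Nielsen region

$$\{\ell_1\le\varepsilon^2/4,\quad 0\le\tau_i<\ell_i\le1\ \text{ for all } i\}$$

has volume $\gtrsim\varepsilon^4$. It maps to $\mathcal M_{g,n}$ with bounded multiplicity. Indeed, by (B), a mapping class relating two of its points preserves the pants decomposition. The Dehn twists about the pants curves have finite index in that stabilizer, and they identify no two points of the region. So the surfaces having a geodesic $\alpha$ of length at most $\varepsilon^2/4$ have volume $\gtrsim\varepsilon^4$.

On such a surface, choose a complex hyperplane in $Q(X)$ on which $c_0$ vanishes. By (4), $\sqrt E\lesssim\varepsilon^5$ on its unit ball. Hence $\sqrt{E(q)}\le\varepsilon^2/4$ for every unit $q$ within distance $\delta=\varepsilon^2/5$ of the hyperplane. These $q$ make up a proportion

$$1-(1-\delta^2)^{m-1}\ge\delta^2$$

of the unit sphere of $\mathbb C^m$. This is the only use of $m>1$. Multiplying the two estimates gives

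$$\int b\gtrsim\varepsilon^8. \tag{10}$$

**Trapping.** Put $T=1/(2C_0\Lambda^2\varepsilon)$, which exceeds 1 for small $\varepsilon$. Suppose $b(\mathrm{WP}_T\,q)\ne0$, and lift the orbit segment to Teichmüller space. At its final point, $F_\alpha<\varepsilon^4/2$ for some $\alpha$.

Follow the segment backwards. As long as $F_\alpha\le\varepsilon^4$, Lemma 3 bounds its total change by $C_0\Lambda^2\varepsilon^5T=\varepsilon^4/2$. So $F_\alpha$ never reaches $\varepsilon^4$. In particular, the surface underlying $q$ has a closed geodesic shorter than $\varepsilon^2$.

**Conclusion.** Fix a smooth, compactly supported $a\ge0$ with $\int a=1$. The systole is bounded below on its support, so $a\cdot b\circ\mathrm{WP}_T=0$ almost everywhere once $\varepsilon$ is small. The assumed decay of correlations, with (9) and (10), now gives

$$\varepsilon^8\lesssim\int b\le K\,T^{-\gamma}\|a\|_{C^1}\|b\|_{C^1}\le K'\,\varepsilon^{\gamma-2}\log^{2\gamma}(1/\varepsilon),$$

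where $K'$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$ yields $\gamma\le10$. ∎

## References

[A] L. V. Ahlfors, *Some remarks on Teichmüller's space of Riemann surfaces*, Ann. of Math. 74 (1961).

[B] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[BMMW1] K. Burns, H. Masur, C. Matheus, A. Wilkinson, *Rates of mixing for the Weil–Petersson geodesic flow I: no rapid mixing in non-exceptional moduli spaces*, arXiv:1312.6012.

[BMMW2] K. Burns, H. Masur, C. Matheus, A. Wilkinson, *Rates of mixing for the Weil–Petersson geodesic flow: exponential mixing in exceptional moduli spaces*, Geom. Funct. Anal. 27 (2017).

[BMW] K. Burns, H. Masur, A. Wilkinson, *The Weil–Petersson geodesic flow is ergodic*, Ann. of Math. 175 (2012).

[M] C. Matheus, *Lecture notes on the dynamics of the Weil–Petersson flow*, arXiv:1601.00690.

[RTZ] M. Rupflin, P. M. Topping, M. Zhu, *Asymptotics of the Teichmüller harmonic map flow*, arXiv:1209.3783.

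[TZ] L. A. Takhtajan, P. G. Zograf, *A local index theorem for families of $\bar\partial$-operators on punctured Riemann surfaces and a new Kähler metric on their moduli spaces*, Comm. Math. Phys. 137 (1991).

[W1] S. A. Wolpert, *On the Weil–Petersson geometry of the moduli space of curves*, Amer. J. Math. 107 (1985).

[W2] S. A. Wolpert, *Chern forms and the Riemann tensor for the moduli space of curves*, Invent. Math. 85 (1986).

[W3] S. A. Wolpert, *Geometry of the Weil–Petersson completion of Teichmüller space*, Surveys in Differential Geometry VIII (2003).

[W4] S. A. Wolpert, *Behavior of geodesic-length functions on Teichmüller space*, J. Differential Geom. 79 (2008).

[W5] S. A. Wolpert, *Extension of the Weil–Petersson connection*, Duke Math. J. 146 (2009).
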